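\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Sharp Gaussian Approximation for Linear Statistics of $\beta$-Jacobi Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the total variation distance between the first $k$ Chebyshev traces of a $\beta$-Jacobi matrix and the Gaussian limit found by Dumitriu and Paquette. The bound is uniform in $k$, the dimension, both exponents and $\beta$. It has the exact order unless $\beta$ is near $2$ and both edges are nearly hard.

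In the extremal case of two hard edges, the traces stay Gaussian long after that limit has ceased to describe them. With corrected variances they are jointly normal for $k=o(n^{4/5})$, and for $\beta\neq2$ no Gaussian law approximates them beyond this range. We also prove the central limit theorem for $C^1$ test functions whenever $n\min(1,\beta)\to\infty$, and for $H^1$ test functions when $\beta$ is fixed.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a large random matrix are so rigid that a sum $\sum_i f(\lambda_i)$ over all of them typically has Gaussian fluctuations of order one. This paper concerns the accuracy and the range of this approximation for the $\beta$-Jacobi ensemble, the law on $[0,1]^n$ with density proportional to
\begin{equation}\label{density}
\prod_i\lambda_i^{\frac\beta2(n_1-n+1)-1}(1-\lambda_i)^{\frac\beta2(n_2-n+1)-1}\prod_{i<j}|\lambda_i-\lambda_j|^\beta .
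\end{equation}
Here $\beta>0$, $n\ge2$, and $n_1,n_2>n-1$ are real. For $\beta=1,2,4$ this law comes from a pair of Wishart matrices, and for every $\beta$ it is the spectrum of a tridiagonal matrix \cite{KN,ES}. Put
\[
\alpha=\frac2\beta,\qquad N=n_1+n_2,\qquad
\lambda_\pm=\frac{\big(\sqrt{n_1(N-n)}\pm\sqrt{nn_2}\big)^2}{N^2},\qquad
x_i=\frac{4\lambda_i-2\lambda_+-2\lambda_-}{\lambda_+-\lambda_-},
\]
so that the bulk of the $x_i$ fills $[-2,2]$. Write $X_f=\sum_if(x_i)-\E\sum_if(x_i)$. Define the Chebyshev polynomials by $C_j(w+w^{-1})=w^j+w^{-j}$, and abbreviate $X_j=X_{C_j}$.

Dumitriu and Paquette \cite{DP} fix $\beta$ and $k$ and take $n_1=pn$, $n_2=qn$, with $p,q\ge1$ fixed and $p+q>2$. Their main theorem states that $X_1,\dots,X_k$ converge in law to independent normal variables of variances $\alpha j$, and that $X_f$ is asymptotically normal for $f\in C^1$. For the extremal case $p=q=1$ they give numerical evidence.

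Other regimes have been treated one at a time. Hard edges are covered, for polynomial or analytic test functions, by Borodin and Gorin \cite{BG} and by Borot and Guionnet \cite{BoGu}. Jiang \cite{Ji} studies a regime in which the ensemble degenerates to the Laguerre ensemble. Nakano, Trinh and Trinh \cite{NTT} let $n\beta$ tend to a constant, and Hermann and Voit \cite{HV} let $\beta\to\infty$. For rough test functions in the Gaussian $\beta$-ensemble, see Zhang \cite{Zh}.

The closest quantitative results are these. Webb \cite{We} and Lambert, Ledoux and Webb \cite{LLW} obtained Wasserstein bounds by Stein's method, using that traces are approximate eigenfunctions of the Dyson generator. Angst, Herry, Malicet and Poly \cite{AHMP} proved the total variation rate $1/n$ for a single smooth statistic of a one-cut ensemble with soft edges. For the classical compact groups, where $\beta=2$, Johansson \cite{J97} proved exponentially fast convergence. Johansson and Lambert \cite{JL} and Courteaut and Johansson \cite{CJ} extended this, in total variation, to a number of traces growing like a power of $n$ below $1/2$. In Wasserstein distance, \cite{JL} reaches $o(n^{2/3})$ traces, also for circular $\beta$-ensembles.

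\subsection{Our results}
All dependence on the parameters is captured by
\[
\delta=\frac1N\left[\frac{(N-2n)^2}{n(N-n)}+\frac{(n_1-n_2)^2}{n_1n_2}\right],\qquad
\Delta_k=\frac{k^{3/2}}N+\delta k^3,\qquad \eps_k=(1+\alpha)\Delta_k .
\]
The number $\delta$ measures how soft the edges are. For $n\ge4$ it is of order $n^{-1}\min(1,d/n)^2$, where $d=\max_i|n_i-n|$. Let $\gamma_k$ be the standard Gaussian law on $\R^k$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for all $n,n_1,n_2,\beta$ and $k$,
\[
\TV\Big(\big(X_j/\sqrt{\alpha j}\big)_{j\le k},\ \gamma_k\Big)\le C\eps_k .
\]
Conversely, let $\kappa>0$ and suppose that $|\alpha-1|\ge\kappa$ or $N\delta\ge\kappa$. If $k\ge2$ and $n\ge n_\kappa(1+\alpha)$, then this distance is at least $c_\kappa\min(1,\eps_k)$. The positive constants $c_\kappa,n_\kappa$ depend only on $\kappa$.
\end{theorem}

For fixed $\beta\ne2$ and $d\le n$, the distance therefore tends to $0$ exactly when $k=o(\min(n^{2/3},nd^{-2/3}))$. One may ask whether the traces stop being Gaussian at this point, or merely acquire another covariance. The answer depends on the edges. Let $\mathfrak d_k$ be the infimum of the total variation distance from $(X_1,\dots,X_k)$ to a Gaussian law, over all means and covariances.

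\begin{theorem}\label{best}
Fix $\beta>0$ and $p,q\ge1$, let $n_1=pn$ and $n_2=qn$, and let $n$ be large. There are $c,C>0$, depending only on $\beta,p,q$, with the following properties.
\begin{enumerate}
\item If $p+q>2$ and $k\ge2$, then $c\min(1,k^3/n)\le\mathfrak d_k\le Ck^3/n$.
\item Let $p=q=1$ and $v_j=\alpha j\big/\big(1+(\alpha-1)\frac j{2n}\big)$. For $k\le n$,
\[
\TV\Big(\big(X_j/\sqrt{v_j}\big)_{j\le k},\ \gamma_k\Big)\le C\left(\frac{k^{5/2}}{n^2}+\frac{k^{9/8}}n\right).
\]
If $\beta\ne2$ and $k\ge n^{3/4}$, then $\mathfrak d_k\ge c\min(1,k^{5/2}/n^2)$.
\end{enumerate}
In particular, for $p=q=1$ and $\beta\neq2$, we have $\mathfrak d_k\to0$ if and only if $k=o(n^{4/5})$.
\end{theorem}

Our last result concerns general test functions. Let $\hat f(j)=\frac1\pi\int_0^\pi f(2\cos\theta)\cos j\theta\,d\theta$.

\begin{theorem}\label{clt}
Let $n_1,n_2$ and $\beta$ depend on $n$ in any way such that $n\min(1,\beta)\to\infty$. Then $X_f/\sqrt\alpha$ converges in law to a centered normal variable of variance $\sum_{j\ge1}j\hat f(j)^2$, and its variance converges, in each of these cases:
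\begin{enumerate}
\item $f\in C^1(\R)$ and $f'$ is bounded;
\item $\beta$ is fixed, $f$ is locally absolutely continuous, and $\int f'(x)^2(1+|x|)\,dx<\infty$.
\end{enumerate}
In particular, for fixed $\beta$ and $p,q\ge1$, including $p=q=1$, the central limit theorem holds for every $H^1[0,1]$ function of the $\lambda_i$.
\end{theorem}

\begin{remark}
Some hypothesis is needed for the lower bound in Theorem \ref{main}: by Theorem \ref{best}(2), that bound fails for $\beta=2$ and $p=q=1$. We do not determine the optimal range of $k$ in this case. Nor do we determine the threshold for $\mathfrak d_k$ between the two cases of Theorem \ref{best}, or the optimal regularity in Theorem \ref{clt}(2).
\end{remark}

We work with the density \eqref{density} and do not use the matrix model. The proof has five steps.
\begin{itemize}
\item[Step 1.] Write the loop equation, a tool going back to Johansson \cite{J98}, in the Chebyshev basis, and deduce moment bounds.
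\item[Step 2.] Build vector fields that move one trace and fix the others, as in Malliavin calculus. Use them to compare each dyadic block of traces, given the lower ones, with a Gaussian vector.
\item[Step 3.] Find matching errors in the second and third moments.
\item[Step 4.] Pass to other test functions by a Poincar\'e inequality, following the scheme of \cite{AZ,DP}.
\item[Step 5.] In the extremal case, carry Step 2 one order further.
\end{itemize}
Section \ref{sec:poly} contains Steps 1 and 2, and Sections \ref{sec:lower}, \ref{sec:ext} and \ref{sec:hard} contain Steps 3, 4 and 5. Appendix \ref{app} collects three general lemmas on the Hellinger distance $\dH$.

\subsection{Reparameterization}
Let $x_-$ and $x_+$ be the values of $x$ that correspond to $\lambda=0$ and $\lambda=1$. Put
\[
\tau=\alpha-1,\qquad S(x)=(x-x_-)(x_+-x),\qquad \ell(x)=(n_1-n)(x_+-x)-(n_2-n)(x-x_-).
\]
We have $\lambda_+\lambda_-=(n_1-n)^2/N^2$ and $(1-\lambda_+)(1-\lambda_-)=(n_2-n)^2/N^2$. It follows that
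\begin{equation}\label{disc}
\ell(z)^2-4n(N-n)S(z)=N^2(z^2-4),
\end{equation}
since the two sides have the same leading coefficient and agree at $x_\pm$. Direct computation gives $S(0)=4+N\delta$, and $S(\pm2)\ge0$ because $\lambda_\pm\in[0,1]$. Hence
\[
S(x)=4-x^2+N\Lambda(x),\qquad \Lambda(x)=\delta+\delta'x,\qquad|\delta'|\le\delta/2 .
\]

Let $V_j=C_j'/j$, so that $V_j(2\cos\theta)=\sin j\theta/\sin\theta$. These polynomials are orthonormal for the semicircle law on $[-2,2]$. For $z=w+w^{-1}$ with $|w|$ large,
\begin{equation}\label{gen}
\frac1{z-x}=\sum_{j\ge1}V_j(x)w^{-j},\qquad \frac{\sqrt{z^2-4}}{z-x}=1+\sum_{j\ge1}C_j(x)w^{-j}.
\end{equation}
We also use the elementary identities
\begin{equation}\label{cheb}
\begin{gathered}
(4-x^2)V_jV_l=C_{|j-l|}-C_{j+l},\qquad (4-x^2)V_j'=-jC_j+xV_j,\\
V_jV_l=V_{|j-l|+1}+V_{|j-l|+3}+\dots+V_{j+l-1},\qquad V_a=C_{a-1}+C_{a-3}+\cdots,
\end{gathered}
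\end{equation}
where the last sum ends with $C_1$ or with $1$. They show that the Chebyshev coefficients of $\Lambda V_a$, $\Lambda V_jV_l$ and $\Lambda V_j'$ are $O(\delta)$, $O(\delta\min(j,l))$ and $O(\delta j^2)$ respectively.

We identify a sequence $u=(u_j)_{j\ge1}$ with the linear functional on polynomials given by $u(C_j)=u_j$ and $u(1)=0$, and we set $u_0=0$. We write $|u|$ for the Euclidean norm, $*$ for convolution, and $e$ for the indicator sequence of the even integers. In Sections \ref{sec:poly} and \ref{sec:lower}, implied constants are absolute unless stated otherwise.

\section{Polynomial Fluctuations}\label{sec:poly}

\subsection{Integration by Parts}
For Lipschitz $f$ let
\[
D(f)=\sum_i\big[\alpha(Sf)'+(\ell-\tau S')f\big](x_i)+\sum_{i\ne j}\frac{(Sf)(x_i)-(Sf)(x_j)}{x_i-x_j}.
\]
This is $\alpha$ times the divergence of the vector field $((Sf)(x_i))_i$ with respect to the law of the $x_i$. The product of $S(x_i)$ and the density vanishes at $x_i=x_\pm$. So for Lipschitz $F$,
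\begin{equation}\label{ibp}
\E[F\,D(f)]=-\alpha\,\E\sum_i(Sf)(x_i)\,\partial_{x_i}F .
\end{equation}
Let $G(z)=\sum_i(z-x_i)^{-1}$. Expanding $S(x)$ around $z$ gives
\begin{equation}\label{loop}
D\Big(\frac1{z-x}\Big)=S(z)G(z)^2+\ell(z)G(z)+n(N-n)+\tau\sum_i\frac{S(x_i)}{(z-x_i)^2}.
\end{equation}
By \eqref{disc}, the function $G_0=-(\ell+N\sqrt{z^2-4})/(2S)$ solves $SG_0^2+\ell G_0+n(N-n)=0$, and $G_0\sim n/z$ at infinity. Its expansion there defines a linear functional $\mu$ on polynomials, through $\mu((z-x)^{-1})=G_0(z)$. Put
\[
h(f)=\sum_if(x_i)-\mu(f),\qquad h_j=h(C_j),\qquad \cD_j=\frac1N\sum_i(SV_j)(x_i)\,\partial_{x_i}.
\]
For sequences $u,u'$, let $Q_t(u,u')=\sum_{a+b=t}u(V_a)u'(V_b)$ and define
\begin{align*}
B_j(u,u')&=-\tfrac1N(u*u')_j+\big(\delta Q_j+\delta'Q_{j-1}+\delta'Q_{j+1}\big)(u,u'),\\
A_j(u)&=\tfrac1Nu(SV_j')=\tfrac1N\big(-ju_j+u(xV_j)\big)+u(\Lambda V_j'),\\
M_{jl}(u)&=\tfrac1Nu(SV_jV_l)=\tfrac1N\big(u_{|j-l|}-u_{j+l}\big)+u(\Lambda V_jV_l),\\
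\rho_j(u)&=B_j(u,u)+\tau A_j(u).
\end{align*}
We write $M=M(h)$, and $M^{[K]}$ for its upper left $K\times K$ block.

\begin{lemma}\label{stein}
For $j,l\ge1$ and Lipschitz $F$,
\[
\E\big[(h_j-\tau e_j-\rho_j(h))F\big]=\alpha\,\E\,\cD_jF,\qquad \cD_jh_l=l\,(\mathbf 1_{j=l}+M_{jl}).
\]
\end{lemma}

\begin{proof}
The series $\mu(S(x)/(z-x))$ vanishes at infinity and differs from $SG_0$ by a polynomial. It therefore equals $N/w$. Thus $f\mapsto\mu(Sf)$ is $N$ times the semicircle law, which gives the second formula. Differentiating in $z$ gives $\mu(S(x)/(z-x)^2)=N/(w^2-1)$.

Let $H=G-G_0=\sum_ah(V_a)w^{-a}$ and $\hh=\sqrt{z^2-4}\,H=\sum_jh_jw^{-j}$. The right side of \eqref{loop} is
\[
-N\hh-\hh^2+N\Lambda(z)H^2+\frac{\tau N}{w^2-1}+\tau\,h\Big(\frac{S(x)}{(z-x)^2}\Big).
\]
By \eqref{gen}, comparing coefficients of $w^{-j}$ gives $D(V_j)=-N(h_j-\tau e_j-\rho_j(h))$. Now apply \eqref{ibp}.
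\end{proof}

\subsection{Moments of Traces}
A \emph{form of degree $d$} is a linear function $F(u)=\sum_{j\le d}c_ju_j$. Its norm is $|F|=|c|$.

\begin{proposition}\label{moments}
There is an absolute $c_0>0$ such that the following holds when $\eps_K\le c_0$.
\begin{enumerate}
\item The equations $m_j=\tau e_j+\rho_j(m)$, $j\le K$, have a unique solution. It satisfies $|m_j|\le2(1+\alpha)$ and $|m_j-\tau e_j|\lesssim(1+\alpha)\eps_j$.
\item Let $Y=h-m$. If $F_1,\dots,F_r$ are forms whose degrees sum to at most $K$, then
\[
\Big|\E\prod_iF_i(Y)\Big|\le\prod_i\big(2\sqrt{\alpha K}\,|F_i|\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The quantity $\rho_j(u)+\tau(j-1)u_j/N$ depends only on $u_1,\dots,u_{j-1}$. If these are at most $2(1+\alpha)$ in modulus, it is $O((1+\alpha)\eps_j)$. This proves (1) by induction. Lemma \ref{stein} now reads
\begin{equation}\label{steinY}
\E[(Y_j-R_j)F]=\alpha\,\E\,\cD_jF,\qquad R_j=B_j(Y,Y+2m)+\tau A_j(Y).
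\end{equation}

Let $c,c'$ be the coefficients of forms of norm one and degrees $d,d'\le K$. We record three facts.
\begin{itemize}
\item[(i)] $\sum_jc_jB_j(u,u')=\sum_\nu F_\nu(u)F'_\nu(u')$, where the degrees of $F_\nu$ and $F'_\nu$ sum to at most $d$, and $\sum_\nu|F_\nu||F'_\nu|\lesssim\Delta_K/\sqrt K$.
\item[(ii)] $\sum_jc_jA_j$ is a form of degree $d$ and norm $O(\Delta_K)$.
\item[(iii)] $\sum_{j,l}c_jc'_l\,l\,M_{jl}$ is a form of degree $d+d'$ and norm $O(d'\Delta_K/\sqrt K)$.
\end{itemize}
For (i), write the convolution term as $-N^{-1}\sum_{a<d}u_a\sum_{b\le d-a}c_{a+b}u'_b$, which contributes $K/N$. The form $u(V_a)$ has degree $a-1$ and norm at most $\sqrt a$, and $\sum|c_j|\le\sqrt K$, so the terms $Q_t$ contribute $O(\delta K^{5/2})$. Facts (ii) and (iii) follow from $\sum|c_j|,\sum|c'_l|\le\sqrt K$ and the coefficient bounds after \eqref{cheb}.

Let $L=2\sqrt{\alpha K}$. Let $\Xi$ be the supremum of $L^{-r}|\E\prod_{i\le r}F_i(Y)|$ over all $r\ge0$ and all forms of norm one with degrees $d_i\ge1$ summing to at most $K$. It is finite, because $r\le K$ and $Y$ is bounded. The empty product contributes $1$.

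For $r\ge1$, expand $F_1=\sum c_jY_j$ and apply \eqref{steinY} with $F=\prod_{i\ge2}F_i$. Use $\cD_jY_l=l(\mathbf 1_{j=l}+M_{jl}(Y)+M_{jl}(m))$. Every resulting term is again the expectation of a product of forms of total degree at most $K$. A form $F'$ evaluated at $m$ is a constant of size at most $2(1+\alpha)\sqrt K|F'|$. By (i)--(iii), in units of $\Xi L^r$:
\begin{itemize}
\item $B(Y,Y)$ and $M(Y)$ contribute $O(\sqrt\alpha\,\Delta_K)$;
\item $B(Y,m)$, $\tau A(Y)$ and $M(m)$ contribute $O((1+\alpha)\Delta_K)$;
\item the term $\mathbf 1_{j=l}$ contributes at most $\alpha\sum_id_i/L^2\le1/4$.
\end{itemize}
Hence $\Xi\le\max(1,(\frac14+C\eps_K)\Xi)$, and so $\Xi=1$ if $c_0$ is small.
\end{proof}

We write $W=O_*(a)$ if $\|W\|_{L^r(\PP)}\le C_ra$ for each $r$, provided $\eps_K$ is below a constant depending on $r$. Only finitely many values of $r$ are used. Apply Proposition \ref{moments} with a fixed multiple of $K$. For forms $F$ of degree at most $8K$, it gives
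\begin{equation}\label{forms}
F(Y)=O_*(\sqrt{\alpha K}\,|F|),\qquad F(h)=O_*((1+\alpha)\sqrt K\,|F|).
\end{equation}

\begin{lemma}\label{sizes}
With vectors restricted to the indices $j\le K$,
\[
|R|+|M^{[K]}Y|=O_*(\sqrt{\alpha K}\,\eps_K),\qquad \|M^{[2K]}\|_{\HS}=O_*(\eps_K).
\]
\end{lemma}

\begin{proof}
By \eqref{forms}, the polynomial $\sum_{j\le2K}Y_je^{\ii j\theta}$ is $O_*(\sqrt\alpha K)$ at every $\theta$. Hence so is its norm in $L^4(d\theta)$. The same holds for shorter sums, and for $h$ and $Y+2m$ with $1+\alpha$ in place of $\sqrt\alpha$. The bilinear terms of $R$ and $M^{[K]}Y$ that carry the factor $1/N$ are Fourier coefficients of products of two such polynomials or their conjugates. By Parseval's identity they have Euclidean norm $O_*(\sqrt\alpha(1+\alpha)K^2/N)$, as required.

The other terms are bounded entry by entry. Each $\delta Q_t(Y,Y+2m)$ is a sum of $O(K)$ products of size $O_*(\delta\sqrt\alpha(1+\alpha)K^2)$. The same is true of
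\[
\sum_{l\le K}h(\Lambda V_jV_l)Y_l=\sum_{a<2K}h(\Lambda V_a)\sum\nolimits_l'Y_l ,
\]
where the inner sum is over those $l\le K$ for which $V_a$ occurs in $V_jV_l$. Finally, \eqref{forms} gives $A_j(Y)=O_*(\sqrt\alpha\Delta_K)$ and $M_{jl}=O_*(\eps_K/K)$.
\end{proof}

\subsection{Asymptotic Normality of Fluctuations}
Fix a smooth $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac14]$, vanishes on $[\frac12,\infty)$, and satisfies $|\psi'|^r\le C_r\psi^{r-1}$ for every $r\ge1$. Given $K\le K'$, put
\[
\Theta=\|M^{[K']}\|_{\op},\qquad\chi=\psi(\Theta),\qquad d\PP'=\chi\,d\PP/\E\chi .
\]
Then $\dH(\PP,\PP')^2\le2\PP(\Theta>\frac14)$. On $\{\chi>0\}$ the matrix $g=I+M^{[K]}$ satisfies $\|g^{-1}\|_{\op}\le2$. There we define
\[
\cV_j=\sum_{l\le K}(g^{-1})_{jl}\cD_l,\qquad T_a=\sum_{l\le K}\cV_lM_{al}\qquad(j,a\le K).
\]
By Lemma \ref{stein},
\begin{equation}\label{Vh}
\cV_jh_t=t\mathbf 1_{j=t}\quad(t\le K),\qquad \cV_jh_t=t\,(g^{-1}M)_{jt}\quad(t>K),
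\end{equation}
where $(g^{-1}M)_{jt}=\sum_{l\le K}(g^{-1})_{jl}M_{lt}$. The part of $T_a$ that does not involve $\Lambda$ is therefore
\begin{equation}\label{T0}
\frac{a\,e_a}{2N}-\frac1N\sum_{l\le K<a+l}(a+l)\,(g^{-1}M)_{l,a+l}.
\end{equation}
By the Cauchy--Schwarz inequality, the second term has Euclidean norm $O(K^{3/2}N^{-1}\|M^{[2K]}\|_{\HS})$.

\begin{lemma}\label{score}
Suppose that $\E\chi>0$. For $j\le K$ and smooth $\phi=\phi(h_1,\dots,h_K)$,
\[
\alpha j\,\E'\partial_j\phi=\E'[Z_j\phi],\qquad\text{where}\qquad Z=g^{-1}\big(h-\tau e-\rho(h)+\alpha T\big)-\alpha\,\frac{\cV\chi}\chi .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{stein} with index $l$ to the Lipschitz function $F=\chi\phi\,(g^{-1})_{jl}$, and sum over $l\le K$. By \eqref{Vh}, $\cV_j\phi=j\partial_j\phi$. Also
\[
\sum_l\cD_l(g^{-1})_{jl}=-\sum_{a,b,l}(g^{-1})_{ja}(\cD_lM_{ab})(g^{-1})_{bl}=-(g^{-1}T)_j .\qedhere
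\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
We may assume that $\eps_k$ is small. Let $K\le k$ and take $K'=K$. By Lemma \ref{sizes}, $\PP(\Theta>\frac14)\lesssim\eps_K^2$. Since $h-\tau e-\rho(h)=Y-R$,
\[
Z-Y=g^{-1}\big(-M^{[K]}Y-R+\alpha T\big)-\alpha\cV\chi/\chi .
\]

Put $\Omega=1+\|M^{[2K]}\|_{\HS}=O_*(1)$. The forms $u(\Lambda V_aV_l)$ have coefficients $O(\delta K)$, so by \eqref{Vh} they contribute $O(\delta K^3\Omega)$ to each $T_a$. Together with \eqref{T0} this gives $|T|\lesssim\sqrt K\Delta_K\Omega$.

Next let $y$ be a unit vector and $\cV_y=\sum y_j\cV_j$. By \eqref{Vh}, the sequence $u=(\cV_yh_t)_{t\le2K}$ satisfies $|u|\lesssim K\Omega$. Since $\Theta$ is a seminorm of $h$, almost everywhere
\[
|\cV_y\Theta|\le\|M^{[K]}(u)\|_{\HS}\lesssim\big(\sqrt K/N+\delta K^{5/2}\big)|u|\lesssim\sqrt K\Delta_K\Omega .
\]
Combining these bounds with Lemma \ref{sizes} and $|\psi'|^2\lesssim\psi$, we obtain $\E'|Z-Y|^2\lesssim\alpha K\eps_K^2$.

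Let $\xi_j=Y_j/\sqrt{\alpha j}$, and let $\mathcal L_K$ be the law of $(\xi_j)_{j\le K}$ under $\PP$. Apply Lemma \ref{fisher} under $\PP'$ to the block $K/2<j\le K$, with $s_j=(Z_j-Y_j)/\sqrt{\alpha j}$, and then return to $\PP$. This gives
\[
\dH\big(\mathcal L_K,\ \mathcal L_{\lfloor K/2\rfloor}\otimes\gamma_{\lceil K/2\rceil}\big)\lesssim\eps_K .
\]
Sum over $K=k,\lfloor k/2\rfloor,\dots,1$. The $\eps_K$ decrease geometrically, so $\dH(\mathcal L_k,\gamma_k)\lesssim\eps_k$.

Summing Lemma \ref{sizes} over the same blocks gives
\begin{equation}\label{Rw}
\Big(\sum_{j\le k}\frac{R_j^2}{\alpha j}\Big)^{1/2}=O_*(\eps_k).
\end{equation}
Since $\E Y=\E R$, we get $|\E\xi|\lesssim\eps_k$. Translating $\gamma_k$ by a vector $a$ moves it by at most $|a|/2$ in $\dH$. As $X_j=Y_j-\E Y_j$, we conclude that
\begin{equation}\label{hell}
\dH\big((X_j/\sqrt{\alpha j})_{j\le k},\gamma_k\big)\lesssim\eps_k ,
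\end{equation}
and $\TV\le\dH$.
\end{proof}

\section{Optimality of the Bound}\label{sec:lower}

Let $k\ge2$ and suppose for now that $\eps=\eps_k$ is small. Let $\E_\gamma$ denote expectation when the $Y_j$ are independent centered normal variables of variances $\alpha j$. Lemma \ref{sizes} and \eqref{Rw} use only \eqref{forms}, so they hold under this law too. We have shown that $\dH(\mathcal L_{2k},\gamma_{2k})\lesssim\eps$. Hence, by \eqref{CS},
\begin{equation}\label{swap}
\E\Phi=\E_\gamma\Phi+O(\eps^2)
\end{equation}
for every function $\Phi(Y_1,\dots,Y_{2k})$ whose $L^2$ norm is $O(\eps)$ under both laws. We use this to evaluate three test statistics.

\subsection{The Sum of Squares}
Let $W_k(Y)=k^{-1/2}\sum_{j\le k}(Y_j^2/(\alpha j)-1)$. Apply \eqref{steinY} to $Y_j\phi(W_k)/(\alpha j)$ and sum over $j$. This gives $\E[W_k\phi(W_k)]=\E[\Phi\phi(W_k)]+\E[\Psi\phi'(W_k)]$, where
\[
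\Phi=\frac1{\sqrt k}\sum_{j\le k}\Big(\frac{Y_jR_j}{\alpha j}+M_{jj}\Big)=O_*(\eps),\qquad
\Psi=\frac2{\alpha k}\sum_{j\le k}\frac{Y_j\,(Y+M^{[k]}Y)_j}j=O_*(1).
\]
The choice $\phi(t)=t^3$ and H\"older's inequality show that $\E W_k^4\lesssim1$. The choice $\phi=1$ gives $\E W_k=\E_\gamma\Phi+O(\eps^2)$.

Now $\partial R_j/\partial Y_j=-\tau(j-1)/N$, so $\E_\gamma[Y_jR_j]/(\alpha j)=-\tau(j-1)/N$. Also $\E_\gamma M_{jj}=M_{jj}(m)$. By Proposition \ref{moments}(1), replacing $m$ by $\tau e$ costs $O(\eps^2)$ in total. Since $M_{jj}(e)=-1/N+O(\delta j^2)$,
\begin{equation}\label{test1}
\E W_k=-\tau\frac{\sqrt k\,(k+1)}{2N}+O(|\tau|\delta k^{5/2}+\eps^2),\qquad \E W_1=-\frac\tau N+O(\eps^2).
\end{equation}
The second formula uses $e(\Lambda V_1^2)=0$. Because $|\E\xi|\lesssim\eps$, replacing $Y$ by $X$ changes $W_k$ by $O_*(\eps)$ and its mean by $O(\eps^2)$. So the same conclusions hold for $W_k(X)$.

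\subsection{An Edge Statistic}
For $j\le k$ let $c_j=e_j/k$ and $y_j=jc_j$, and let both vanish for $j>k$. Put $F=\alpha^{-1/2}\sum c_jY_j$ and $\sigma_0^2=\sum c_jy_j$, which is the variance of $F$ under $\E_\gamma$. By \eqref{steinY},
\[
\E[F\phi(F)]=\E[R_c\phi(F)]+\E[(\sigma_0^2+M_c)\phi'(F)],
\]
where $R_c=\alpha^{-1/2}\sum c_jR_j$ and $M_c=\sum_{j,l}c_jy_lM_{jl}$. Both are $O_*(\eps)$ by Lemma \ref{sizes}. Hence $\E F=O(\eps)$, and
\[
\Var F-\sigma_0^2=\Cov(R_c,F)+\E M_c,\qquad \E(F-\E F)^3=\Cov(R_c,F^2)+2\Cov(M_c,F)+O(\eps^2).
\]
We evaluate the right sides by \eqref{swap} and Wick's formula, using $\E_\gamma[Y_jF]=\sqrt\alpha\,y_j$, and again replace $m$ by $\tau e$. The result is
\begin{align*}
\Var F-\sigma_0^2&=\tau\sum_jc_j\Big(2B_j(y,e)+A_j(y)+\sum_ly_lM_{jl}(e)\Big)+O(\eps^2),\\
\E(F-\E F)^3&=2\sqrt\alpha\sum_jc_j\Big(B_j(y,y)+\sum_ly_lM_{jl}(y)\Big)+O(\eps^2).
\end{align*}

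Consider the two sums over $j$. The terms with $\delta'$ vanish by parity. The terms with $1/N$ total $O(k/N)$ in the first sum. In the second they cancel exactly, because $\sum_ly_l(y_{|j-l|}-y_{j+l})=(y*y)_j$. The terms with $\delta$ are all nonnegative, since $V_a$, $V_j'$ and $V_jV_l$ have nonnegative Chebyshev coefficients. Moreover, \eqref{cheb} gives $e(V_jV_l)\ge y(V_jV_l)\gtrsim k^2$ for even $j,l\in[k/2,k]$. Therefore
\begin{equation}\label{test2}
|\Var F-\sigma_0^2|\ge|\tau|(c\delta k^3-Ck/N)-C\eps^2,\qquad \E(F-\E F)^3\ge c\sqrt\alpha\,\delta k^3-C\eps^2 .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Consider the four functions $W_k(X)$, $W_1(X)$, $F(X)^2$ and $F(X)^3$. Their fourth moments are bounded under the true law and under the Gaussian law. Let $t$ be the largest of the four differences between their means under the two laws.

Put $a=|\tau|k^{3/2}/N$ and $b=|\tau|\delta k^3$. By \eqref{test1} and \eqref{test2}, $t+C\eps^2$ is at least a constant times each of
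\[
a-Ck^{-1/2}b,\qquad b-Ck^{-1/2}a,\qquad k^{-3/2}a,\qquad\sqrt\alpha\,\delta k^3 .
\]
Use the first two bounds when $k$ exceeds a large absolute constant, and the second and third otherwise. With the fourth, this gives
\[
t+C\eps^2\gtrsim|\tau|\Delta_k+\sqrt\alpha\,\delta k^3 .
\]
Under either hypothesis of the theorem, the right side is at least $c'_\kappa\eps$. So there is $c''_\kappa>0$ such that $t\gtrsim c'_\kappa\eps_k$ whenever $\eps_k\le c''_\kappa$. In that case \eqref{hell} and Lemma \ref{tvlow} give the claim.

Now suppose that $\eps_k>c_\kappa''$. Since $\eps_2\lesssim(1+\alpha)/n$, we have $\eps_2\le c''_\kappa$ if $n_\kappa$ is large. As $\eps_{j+1}\le8\eps_j$, some $k'\in[2,k]$ has $c''_\kappa/8\le\eps_{k'}\le c''_\kappa$. The distance is nondecreasing in $k$, so the previous case finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{best}(1)]
Here $N\delta$ is a positive constant, so $\eps_k$ is of order $k^3/n$. The upper bound follows from Theorem \ref{main}. When $k^3/n$ is small, the lower bound follows from \eqref{hell}, \eqref{test2} and Lemma \ref{anygauss} applied to $F^3$. For larger $k$, use that $\mathfrak d_k$ is nondecreasing.
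\end{proof}

\section{Extension to Rougher Test Functions}\label{sec:ext}

Let $\nu_n=N^{-1}\E\sum_iS(x_i)\delta_{x_i}$. The logarithmic Sobolev constant used in \cite{DP} degenerates when $p=1$ or $q=1$. We use a weighted inequality instead. It is the many-particle version of the inequality for Beta variables in \cite[Appendix B]{DP}; see \cite{CL} for the Hermite ensemble.

\begin{lemma}\label{poincare}
For $f\in C^1$, $\Var X_f\le\alpha\int f'^2\,d\nu_n$.
\end{lemma}

\begin{proof}
Consider the operator
\[
\mathsf L=\sum_i\Big(S(x_i)\partial_i^2+\frac\beta2(\ell+S')(x_i)\partial_i+\beta\sum_{j\ne i}\frac{S(x_i)}{x_i-x_j}\partial_i\Big).
\]
It maps symmetric polynomials to symmetric polynomials without raising the degree. Integration by parts gives $-\E[F_1\mathsf LF_2]=\E\sum_iS(x_i)\partial_iF_1\partial_iF_2$. The degree-preserving part of $-\mathsf L$ is
\[
\sum_ix_i^2\partial_i^2+\beta\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\partial_i+\frac\beta2(N-2n+2)\sum_ix_i\partial_i .
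\]
The first two sums form the operator whose eigenfunctions are the Jack polynomials. It is triangular in the monomial symmetric basis, with diagonal entry $\sum_i\pi_i(\pi_i-1+\beta(n-i))$ at the partition $\pi$ \cite[Theorem 3.1]{St}. So $-\mathsf L$ has eigenvalues $\sum_i\pi_i(\pi_i-1+\frac\beta2(N+2-2i))$, and these are at least $N/\alpha$ when $\pi\neq\emptyset$. Since $\mathsf L$ is symmetric, the lemma holds for polynomial $f$. It extends by approximation in $C^1[x_-,x_+]$.
\end{proof}

\begin{lemma}\label{wegner}
For $n$ larger than an absolute constant, $\nu_n$ has density at most $C_\beta(1+|x|)$.
\end{lemma}

\begin{proof}
Fix $y\in(x_-,x_+)$. Put $a=N(1+|y|)$, $\eta=S(y)/a$ and $z=y+\ii\eta$. Since $\delta\lesssim1/n$, we have $x_+-x_-\lesssim N/n$ and $S(y)\lesssim a/n$. Hence $\eta\lesssim1/n$, and $y$ is at distance at least $cn\eta$ from $x_\pm$. Within distance $2\eta$ of $y$ we therefore have
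\[
|S|\asymp a\eta,\qquad |S'|+|\ell|\lesssim a,
\]
where the bound on $\ell$ comes from \eqref{disc}. Also $n(N-n)\lesssim a/\eta$, and $S(x)\lesssim a|z-x|$ for all $x\in[x_-,x_+]$.

Write $G=G(z)$, and note that $\sum_i|z-x_i|^{-2}\le|G|/\eta$. Thus
\[
\Big|\sum_i\frac{S(x_i)}{(z-x_i)^2}\Big|=|SG'+S'G+n|\lesssim a|G|+\frac a\eta,\qquad \sum_i\frac{S(x_i)}{|z-x_i|^3}\lesssim\frac{a|G|}\eta .
\]
Apply \eqref{ibp} and \eqref{loop} with $F=\overline G^2$, and divide by $S(z)$. We get $\E|G|^4\lesssim\eta^{-1}\E|G|^3+\eta^{-2}\E|G|^2$, and so $\|G\|_{L^4}\lesssim1/\eta$.

Let $0<t<\eta/2$ and $J=[y,y+t]$. Let $f$ rise linearly from $0$ to $1$ on $J$, fall linearly to $0$ at $y+\eta$, and vanish elsewhere. Then $(Sf)'\ge S\mathbf 1_J/t-Ca$. The number of $x_i$ within $2\eta$ of $y$ is $O(\eta|G|)$. So the pairs of such points contribute at least $-Ca\eta^2|G|^2$ to $D(f)$.

If $f(x_i)\ne0$ and $|x_j-y|>2\eta$, then $(x_i-x_j)^{-1}=(z-x_j)^{-1}+O(\eta|z-x_j|^{-2})$. Summing over these $j$ gives $O(|G|)$, so the remaining pairs contribute $O(a\eta^2|G|^2)$. Now $\E D(f)=0$ yields
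\[
N\nu_n(J)/t\lesssim a\,\E(\eta|G|+\eta^2|G|^2)\lesssim a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
We have $\eps_k\to0$ for each fixed $k$. So Theorem \ref{main} and \eqref{forms} prove the claim for polynomials. By Lemma \ref{sizes}, $\int V_l\,d\nu_n=\mathbf 1_{l=1}+\E M_{1l}\to\mathbf 1_{l=1}$. Thus $\nu_n$ converges, with all moments, to the semicircle law $\nu$. Note also that
\[
\sum_jj\hat f(j)^2\le\sum_jj^2\hat f(j)^2=\int f'^2\,d\nu .
\]

In case (1), Lemma \ref{poincare} gives $\limsup\alpha^{-1}\Var X_{f-P}\le\int(f'-P')^2d\nu$ for every polynomial $P$. The right side can be made arbitrarily small, and it also controls the difference of the limiting standard deviations. This proves (1).

In case (2), Lemmas \ref{poincare} and \ref{wegner} give $\Var X_f\le C_\beta\int f'^2(1+|x|)\,dx$, first for $f\in C^1$ and then by density. Approximate $f'$ in this norm by continuous functions of compact support and apply (1).
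\end{proof}

\section{The Extremal Case}\label{sec:hard}

We now prove Theorem \ref{best}(2). Throughout, $n_1=n_2=n$ is large, $\beta$ is fixed, and constants may depend on $\beta$. We may assume $k^{5/2}\lesssim N^2$. Here $\delta=0$, $x_i=2\cos\theta_i$, and $h_j=\sum_\omega\omega^j$, where $\omega$ runs over the $N$ points $e^{\pm\ii\theta_i}$. In this section $O_*$ refers to all moments, with no condition on $\eps_K$.

\subsection{Moments Beyond $n^{2/3}$}
Proposition \ref{moments} no longer applies. We replace it by a bound on $\hh(\zeta)=\sum_jh_j\zeta^j$, obtained by testing the loop equation against high powers, as in \cite{BMP}.

\begin{lemma}\label{local}
For $|\zeta|=1-\eta<1$, we have $\hh(\zeta)=O_*(1/\eta)$.
\end{lemma}

\begin{proof}
Let $U=N+\hh$. Then $\operatorname{Re}U=\frac N2+\frac12\sum_\omega(1-|\zeta|^2)|1-\zeta\omega|^{-2}$. It follows that
\[
N+|\hh|\lesssim|U|,\qquad|\hh'|\le\sum_\omega|1-\zeta\omega|^{-2}\lesssim|U|/\eta .
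\]
Consequently
\[
\sum_j(h_j-\tau e_j-\rho_j(h))\zeta^j=\frac{\hh U}N-\frac{\tau\zeta^2}{1-\zeta^2}+\frac\tau N\Big(\zeta\hh'-\frac{1+\zeta^2}{1-\zeta^2}\hh\Big)=\frac UN\big(\hh+O(1/\eta)\big).
\]
Since $\cD_j=-\frac2N\sum_i\sin(j\theta_i)\partial_{\theta_i}$, applying $\sum_j\zeta^j\cD_j$ to $\hh$ or $\overline\hh$ gives $O(|U|/(N\eta^2))$. Lemma \ref{stein} with $F=N\overline\hh|\hh|^{2r-2}/U$ now yields
\[
\E|\hh|^{2r}\le C_r\big(\eta^{-1}\E|\hh|^{2r-1}+\eta^{-2}\E|\hh|^{2r-2}\big),
\]
and H\"older's inequality finishes the proof.
\end{proof}

Let $\|u\|_{(r)}$ be the norm of $\sum u_je^{\ii j\theta}$ in $L^r(d\theta/2\pi)$, so that $\|u\|_{(2)}=|u|$. Let $(Ju)_j=ju_j$. We use three classical facts \cite{Zy}. Restriction of $u$ to an interval is bounded in $\|\cdot\|_{(r)}$ for $1<r<\infty$, uniformly in the interval (M.~Riesz). If $u$ is supported in $[1,L]$, then $\|Ju\|_{(r)}\le L\|u\|_{(r)}$ (Bernstein) and $\|u\|_{(\infty)}\lesssim L^{1/8}\|u\|_{(8)}$ (Nikolskii).

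Fix $K\le k$, truncate $h$ to the indices $j\le8K$, and put
\[
\sigma=K^{5/2}/N^2,\qquad\vartheta=K^{9/8}/N .
\]
Lemma \ref{local} with $\eta=1/(2K)$, Riesz's theorem and summation by parts give $\|h\|_{(r)}=O_*(K)$ for every $r<\infty$. Hence all restrictions of $h$ to intervals have $\|\cdot\|_{(\infty)}=O_*(K^{9/8})$. It follows that
\begin{equation}\label{hardsizes}
\|M^{[4K]}\|_{\op}=O_*(\vartheta),\qquad\|M^{[4K]}\|_{\HS}=O_*(K^{3/2}/N),\qquad\max_{j\le2K}|h(xV_j)|=O_*(K^{9/8}).
\end{equation}

Define $\chi$ and $\PP'$ with $K'=2k$. Since $k^{9/8}/N\lesssim N^{-1/10}$, the event $\Theta>\frac14$ has probability smaller than any power of $1/N$. On $\{\chi>0\}$, the variables $h_j$ and $\cV_j\Theta$ are bounded by a fixed power of $N$. So $\cV\chi/\chi=O_*(N^{-10})$ under $\PP'$. Passing between $\PP$ and $\PP'$ changes distances and means by $O(N^{-10})$, and from now on we work under $\PP'$.

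\subsection{Normality up to $n^{4/5}$}
For $j\le L$ define
\[
(u\star_Lu')_j=\sum_{a\le L<a+j}u_au'_{a+j},\qquad u^L=\frac{h\star_Lh+\tau Jh}N,\qquad T^L_j=-\frac1N\sum_{l\le L<j+l}(j+l)M_{l,j+l}.
\]
Both $u\star_Lu'$ and $NM^{[L]}(u)u'$ are formed by restricting, conjugating and multiplying trigonometric polynomials. H\"older's inequality therefore applies to them in the norms $\|\cdot\|_{(r)}$. For $L\in\{K,2K\}$ this gives $\|u^L\|_{(r)}=O_*(K^2/N)$. With the bound after \eqref{T0}, it also gives
\begin{equation}\label{second}
|M^{[L]}u^L|+|T^L|+\tfrac1N|h\star_Ku^{2K}|=O_*(K^3/N^2)=O_*(\sqrt K\sigma).
\end{equation}

\begin{proposition}\label{score2}
Let $P=P(h)=-M^{[K]}u^K+\alpha T^K-\frac1Nh\star_Ku^{2K}$. There is a random vector $s$ with $|s|=O_*(\sqrt K\vartheta)$ such that, for $j\le K$ and smooth $\phi=\phi(h_1,\dots,h_K)$,
\[
\alpha j\,\E'\partial_j\phi=\E'\Big[\Big(\big(1+\tfrac{\tau j}N\big)h_j-\tau e_j+P_j+s_j\Big)\phi\Big].
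\]
\end{proposition}

\begin{proof}
Let $Z^L$ be the vector of Lemma \ref{score} for the first $L$ traces, where $L\in\{K,2K\}$, and let $g=I+M^{[L]}$. For $j\le L$ we have the identity
\[
\sum_{l\le L}(h_{|j-l|}-h_{j+l})h_l=(h*h)_j-(h\star_Lh)_j .
\]
It gives $h_j-\rho_j(h)=(gh)_j+u^L_j-\tau h(xV_j)/N$. Therefore
\[
Z^L=h+g^{-1}\Big(u^L-\tau e-\frac\tau N\big(h(xV_j)\big)_j+\alpha T\Big)-\alpha\frac{\cV\chi}\chi .
\]
By \eqref{T0} and \eqref{hardsizes}, $|T-T^L|=O_*(K^{3/2}/N+\vartheta\sqrt K\sigma)$. Write $g^{-1}=I-M^{[L]}+g^{-1}(M^{[L]})^2$ on $u^L$, and $g^{-1}=I-g^{-1}M^{[L]}$ on the other terms. Using \eqref{hardsizes}, \eqref{second} and $\sigma\lesssim1$, we obtain in Euclidean norm
\begin{equation}\label{ZL}
Z^L=h-\tau e+u^L-M^{[L]}u^L+\alpha T^L+O_*(\sqrt K\vartheta).
\end{equation}

The term $N^{-1}h\star_Kh$ in $u^K$ is too large to discard, so we remove it by a second integration by parts. If $a\le K<a+j$, then $h_a\phi$ does not depend on $h_{a+j}$. Lemma \ref{score} for $2K$ traces then gives $\E'[Z^{2K}_{a+j}h_a\phi]=0$. We may thus replace $Z^K$ by $Z^K-N^{-1}h\star_KZ^{2K}$.

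By \eqref{ZL} and \eqref{second}, $|Z^{2K}-h-u^{2K}|=O_*(\sqrt K)$. The map $y\mapsto N^{-1}h\star_Ky$ has operator norm $O_*(\vartheta)$. Hence
\[
\tfrac1Nh\star_KZ^{2K}=\tfrac1Nh\star_Kh+\tfrac1Nh\star_Ku^{2K}+O_*(\sqrt K\vartheta).
\]
Subtracting this from \eqref{ZL} with $L=K$ proves the proposition.
\end{proof}

Let $X_j$ now denote $h_j-\E'h_j$. Divide the identity of Proposition \ref{score2} by $1+\tau j/N=1+o(1)$, and use the case $\phi=1$ to center it. We obtain $|(\E'h_j)_{j\le K}|\lesssim\sqrt K$ and
\begin{equation}\label{centered}
\E'[X_j\phi]=v_j\E'\partial_j\phi-\E'[\bar s_j\phi],\qquad \bar s_j=\frac{P_j+s_j-\E'(P_j+s_j)}{1+\tau j/N}.
\end{equation}
By \eqref{second}, $|\bar s|=O_*(\sqrt K(\sigma+\vartheta))$. Apply Lemma \ref{fisher} to the block $K/2<j\le K$, and sum over $K=k,\lfloor k/2\rfloor,\dots,1$ as before. This gives
\begin{equation}\label{hell2}
\dH\big((X_j/\sqrt{v_j})_{j\le k},\gamma_k\big)\lesssim k^{5/2}/N^2+k^{9/8}/N,
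\end{equation}
which is the upper bound in Theorem \ref{best}(2).

\subsection{Failure of Normality}
Let $\tau\ne0$. Since $\mathfrak d_k$ is nondecreasing, it suffices to show that $\mathfrak d_K\gtrsim\sigma$ when $K\ge n^{3/4}$ and $\sigma$ is below a small constant. In this range $\vartheta=o(\sigma)$. We use the construction above with $k=4K$.

Let $X^I$ be the restriction of $X$ to $I=(K/4,K/2]$, and put
\[
Q=X^I*X^I,\qquad W(X)=K^{-5/2}\langle Q,X\rangle .
\]
The vector $Q$ is supported in $(K/2,K]$ and depends only on the coordinates in $I$. Also $|Q|=\|X^I\|_{(4)}^2=O_*(K^2)$. Taking $\phi=Q_jW^3$ in \eqref{centered} and summing over $j$ gives
\[
\E'W^4=3K^{-5}\E'\Big[W^2\sum_jv_jQ_j^2\Big]-K^{-5/2}\E'[\langle Q,\bar s\rangle W^3].
\]
Hence $\E'W^4\lesssim1$. The vector $U$ of Lemma \ref{anygauss} also satisfies \eqref{centered}, with the corresponding combination of three copies of $\bar s$. So the same argument bounds the fourth moment of $W(U)$.

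Taking $\phi=Q_j$ gives $\E'W=-K^{-5/2}\E'\langle Q,\bar s\rangle$. We first replace $P(h)$ by $P(X)$. Each term of $P$ is multilinear of degree at most three, and its bound in \eqref{second} needs only $\|h\|_{(6)}$. On the indices up to $4K$, which are the only ones involved, $|\E'h|\lesssim\sqrt K$ and hence $\|\E'h\|_{(6)}\lesssim K^{5/6}$. Therefore $|P(h)-P(X)|=O_*(K^{-1/6}\sqrt K\sigma)$.

Let $\E_\gamma$ now refer to independent centered normal $X_j$ of variances $v_j$. The bounds on $|Q|$ and $|P(X)|$ hold under this law as well. By \eqref{hell2} and \eqref{CS}, we have $|\E'Q|\lesssim K^{3/2}+\sigma K^2$, and $\E'\langle Q,P(X)\rangle$ differs from its Gaussian value by $O(K^{5/2}\sigma^2)$. Altogether,
\[
\E'W=-K^{-5/2}\E_\gamma\langle Q,P(X)\rangle+O(\sigma^2)+o(\sigma).
\]

The odd part of $P$ does not contribute to the Gaussian expectation. Its even part is
\[
-\frac\tau{N^2}\Big(\sum_{l\le K}(X_{|j-l|}-X_{j+l})\,lX_l+\sum_{a\le K<a+j}(a+j)X_aX_{a+j}\Big).
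\]
For $j>K/2$, every product here other than $X_{j-l}X_l$ with $l<j$ contains a coordinate of index above $K/2$ exactly once. Such a product is orthogonal to $Q_j$. Hence
\[
\E_\gamma\langle Q,P(X)\rangle=-\frac\tau{N^2}\sum_j\sum_{l<j}l\,\E_\gamma[Q_jX_lX_{j-l}] .
\]
All terms of the double sum are nonnegative, and their total is at least $\sum_{a,b\in I}a\,v_av_b\gtrsim K^5$. Thus $|\E'W|\gtrsim\sigma$ when $\sigma$ is small and $n$ is large. Lemma \ref{anygauss} and \eqref{hell2} give $\mathfrak d_K\gtrsim\sigma$. This completes the proof of Theorem \ref{best}. \qed

\appendix
\section{Hellinger Distance}\label{app}

For probability measures $\mathsf P,\mathsf Q$, let $\dH(\mathsf P,\mathsf Q)^2=\int(\sqrt{d\mathsf P}-\sqrt{d\mathsf Q})^2$. This metric dominates $\TV$ and does not increase under measurable maps. By the Cauchy--Schwarz inequality, for any scalar or vector valued $W$,
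\begin{equation}\label{CS}
|\E_{\mathsf P}W-\E_{\mathsf Q}W|\le\dH(\mathsf P,\mathsf Q)\big(2\E_{\mathsf P}|W|^2+2\E_{\mathsf Q}|W|^2\big)^{1/2}.
\end{equation}
The first lemma is a standard consequence of the Gaussian Poincar\'e inequality.

\begin{lemma}\label{fisher}
Let $(\eta,\xi)$ be a bounded random vector with $\xi\in\R^d$, and let $s\in\R^d$ be square integrable. Suppose that $\E[\partial_{\xi_j}\phi-\xi_j\phi]=\E[s_j\phi]$ for all $j$ and all smooth $\phi(\eta,\xi)$. Then
\[
\dH\big(\mathrm{Law}(\eta,\xi),\ \mathrm{Law}(\eta)\otimes\gamma_d\big)^2\le\tfrac12\E|s|^2 .
\]
\end{lemma}

\begin{proof}
Testing against products shows that the hypothesis holds conditionally on almost every value of $\eta$. So we may ignore $\eta$. Let $\xi^t=e^{-t}\xi+\sqrt{1-e^{-2t}}\,\zeta$, where $\zeta\sim\gamma_d$ is independent of $(\xi,s)$, and let $f_t$ be the density of $\xi^t$ with respect to $\gamma_d$. Gaussian integration by parts shows that $\xi^t$ satisfies the hypothesis with $e^{-t}s$ in place of $s$. Hence $\nabla\log f_t(\xi^t)=-e^{-t}\E[s\mid\xi^t]$. The Gaussian Poincar\'e inequality gives
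\[
1-\Big(\int\sqrt{f_t}\,d\gamma_d\Big)^2\le\int|\nabla\sqrt{f_t}|^2d\gamma_d\le\tfrac14\E|s|^2 .
\]
So $\dH(\xi^t,\gamma_d)^2\le\frac12\E|s|^2$. Let $t\to0$ and use that $\dH$ is weakly lower semicontinuous.
\end{proof}

\begin{lemma}\label{tvlow}
Suppose that $\dH(\mathsf P,\mathsf Q)\le A\eps$, that $\E_{\mathsf P}W^4,\E_{\mathsf Q}W^4\le A$, and that $|\E_{\mathsf P}W-\E_{\mathsf Q}W|\ge\eps/A$. Then $\TV(\mathsf P,\mathsf Q)\ge c_A\eps$.
\end{lemma}

\begin{proof}
Split $W$ according to whether $|W|\le L$, and apply \eqref{CS} to the large part. This gives $\eps/A\le2L\,\TV(\mathsf P,\mathsf Q)+2A^{3/2}\eps/L$. Take $L=4A^{5/2}$.
\end{proof}

\begin{lemma}\label{anygauss}
Let $X$ be a bounded centered random vector within Hellinger distance $A\eps$ of a centered Gaussian law. Let $U=(X+X'-2X'')/\sqrt6$, where $X',X''$ are independent copies of $X$. Suppose that a homogeneous cubic polynomial $W$ satisfies $|\E W(X)|\ge\eps/A$ and $\E W(U)^4\le A$. Then $X$ is at total variation distance at least $c_A\eps$ from every Gaussian law.
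\end{lemma}

\begin{proof}
The vector $U$ is within Hellinger distance $3A\eps$ of a centered Gaussian law, so $\dH(U,-U)\le6A\eps$. Since $X$ is centered, $\E W(U)=-\E W(X)/\sqrt6=-\E W(-U)$. Lemma \ref{tvlow} gives $\TV(U,-U)\ge c'_A\eps$.

If $X$ is within total variation distance $t$ of some Gaussian law, then $U$ is within $3t$ of a centered Gaussian law. Hence $\TV(U,-U)\le6t$, and the lemma follows.
\end{proof}

\end{document}
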